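\documentclass[prd,aps,onecolumn]{revtex4-2}
\begin{document}
\title{The \v Cerenkov effect with massive photons
in dispersive and absorbing media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \v Cerenkov radiation of massive photons is calculated for a dielectric
with arbitrary causal dispersion and absorption. The photon may be a Proca
field or a mixture of any finite number of vector fields, and no expansion in
masses or mixing angles is made. The frequency integral is evaluated exactly
at every emission angle, for transverse and for longitudinal waves. It is
proved that the transverse energy never increases with any of the masses, and
that it lies between two sharp bounds fixed by three moments of the absorption
spectrum. For two ultrarelativistic charges moving side by side, the energy
loss depends on the medium only through the plasma frequency. A Proca mass
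reverses the sign of its interference term at large separation.
\end{abstract}
\maketitle

\section{Introduction}

A charge moving uniformly through matter radiates according to the Frank--Tamm
formula [1] if the photon is massless. Pardy [2] asked what changes when the
photon has a mass. For a constant index of refraction he found that the
spectrum keeps its form above a threshold frequency and vanishes below it. He
also treated two charges following one another. His spectrum grows linearly
with frequency, so the total energy is infinite. To learn how much energy is
radiated, one has to include dispersion, and with it absorption.

For the massless photon this was done by Fermi [3], Sternheimer [4] and Fano
[5]. Their theory expresses the loss through the permittivity at imaginary
frequency [6], and we borrow that idea. Later massless results include
radiation in absorbing media [7], covariant and quantum formulations [8], and
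bounds at a fixed frequency for electrons passing material structures [9].

Less is known for massive photons. The transverse and longitudinal dispersion
laws in matter are known for the Proca field [10] and for a photon mixed with a
dark photon [11]. The most recent calculation of the radiation that we know of,
by Gaete and Helay\"el-Neto [12], concerns one field in a transparent medium
and is carried to first order in the squared mass.

Here we allow any finite number of fields with arbitrary masses, and any
permittivity that obeys the Kramers--Kronig relation and the $f$-sum rule. The
main results are the exact angular distributions (23) and (24), the total
energy (28), the comparison theorems (30) and (34), the sharp bounds (35) and
the two-charge formula (46). One special case reduces to the classical theory:
the transverse waves of a single Proca field are those of Maxwell theory with
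$\varepsilon$ replaced by $\varepsilon-m^2/\omega^2$. That substitution fails
for longitudinal waves and for mixed fields. Apart from what it takes over from
[3--5], the results are, to our knowledge, new.

Section II defines the fields and the medium. Section III gives the power
spectrum and shows how the formula of [2] is contained in it. The frequency
integral is performed in section IV, and the inequalities are proved in section
V. Section VI deals with two charges.

\section{Massive spin 1 fields in a causal medium}

We use Heaviside units with $\hbar=c=1$. Consider finitely many vector fields
$A_j^\mu$ with distinct masses $m_j\ge0$. All charges, including those of the
medium, couple to $A^\mu=\sum_j e_jA_j^\mu$, where the $e_j$ are real and
nonzero and $\sum_j e_j^2=1$. A conserved total current $J^\mu_{\rm tot}$
produces the potential $A^\mu=D(z)J^\mu_{\rm tot}$, where

$$D(z)=\frac{1}{\Phi(z)}=\sum_j\frac{e_j^2}{z+m_j^2},\qquad
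z=k^2-s,\qquad s=\omega^2,\qquad k=|{\bf k}|. \eqno(1)$$

Proca theory has $\Phi=z+m^2$. A dark photon of mass $m$ and kinetic mixing
$\eta$ has the masses $0,m$ with the weights $1-\eta^2,\eta^2$. In all cases
$\Phi$ is positive and increasing for $z>0$, and at large $|z|$

$$\Phi(z)=z+\bar m^2+O(1/z),\qquad \bar m^2=\sum_j e_j^2m_j^2. \eqno(2)$$

The medium is homogeneous and isotropic and has no spatial dispersion. It is
nonmagnetic, except in eqs. (10)--(15). Causality, passivity and the $f$-sum
rule are expressed by [6]

$$\chi(s)\equiv\varepsilon-1=\int_{[0,\infty)}\frac{d\nu(t)}{t-s},\qquad
d\nu\ge0,\qquad 0<\omega_p^2\equiv\int d\nu<\infty. \eqno(3)$$

Physical values are taken at $s+i0$. The measure $\nu$ is otherwise arbitrary.
A point mass is an undamped oscillator, a continuous part is an absorption
band, and a point mass at $t=0$ is a collisionless plasma or a London
condensate. At the imaginary frequency $\omega=i\sqrt x$ we define

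$$p(x)=x\chi(-x)=\int\frac{x\,d\nu(t)}{t+x},\qquad x>0. \eqno(4)$$

This function is positive and nondecreasing, and $p(\infty)=\omega_p^2$.

The total current is ${\bf J}_{\rm tot}={\bf J}-i\omega\chi{\bf E}$, where
${\bf J}$ is the external current. By charge conservation, the parts of the
electric field transverse and parallel to ${\bf k}$ are
${\bf E}_T=i\omega D{\bf J}_{{\rm tot},T}$ and
${\bf E}_L=-izD{\bf J}_{{\rm tot},L}/\omega$. Solving for ${\bf E}$ gives

$${\bf E}_T=\frac{i\omega\,{\bf J}_T}{\Phi(z)-s\chi},\qquad
{\bf E}_L=-\frac{iz\,{\bf J}_L}{\omega\,[\Phi(z)+z\chi]}. \eqno(5)$$

Let ${\bf J}=Q{\bf v}\,\delta({\bf x}-{\bf v}t)$ with $0<v<1$, so that
$\omega={\bf k}\cdot{\bf v}$. Denote by $\theta$ the angle between ${\bf k}$
and ${\bf v}$, and put $q=k\sin\theta$. We insert (5) into the power
$-\int d{\bf x}\,{\bf J}\cdot{\bf E}$, use $d{\bf k}=\pi\,dq^2d\omega/v$, and
add the two signs of $\omega$. The power is then $\int_0^\infty P\,d\omega$,
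with

$$P(\omega)=\frac{Q^2\omega}{4\pi^2v}\int dq^2\;{\rm Im}\,F, \eqno(6)$$

$$F=\frac{v^2q^2/k^2}{\Phi(z)-s\chi}-\frac{z/k^2}{\Phi(z)+z\chi}, \eqno(7)$$

$$k^2=q^2+\frac{s}{v^2},\qquad z=q^2+as,\qquad a=\frac1{v^2}-1. \eqno(8)$$

The energy lost per unit path is $S=v^{-1}\int_0^\infty P\,d\omega$. The two
terms of (7) divide it into $S_T+S_L$. In a transparent medium $S_T$ is the
energy of the transverse \v Cerenkov waves. In an absorbing medium it is, as in
[5], the work done on the transverse field, wherever that energy is later
absorbed.

\section{The power spectrum}

At a frequency where the medium is transparent, the first term of (7) has the
imaginary part $\pi v^2\sin^2\theta\,\delta(\Phi-s\chi)$. Since $\Phi$ is
increasing, the equation $\Phi(z_0)=s\chi$ has one root $z_0>as$ if
$s\chi>\Phi(as)$, and none otherwise. Above this threshold

$$P_T(\omega)=\frac{Q^2v\omega}{4\pi}\,\frac{\sin^2\theta}{\Phi'(z_0)},\qquad
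\cos^2\theta=\frac{s}{v^2(s+z_0)}. \eqno(9)$$

There is therefore only one transverse cone at each frequency, however many
fields are mixed.

For a single field the integral (6) is elementary even with absorption. To
compare with [2] we admit a permeability $\mu$ and take the mass term of the
Lagrangian to be $\frac12m^2(\phi^2/u^2-{\bf A}^2)$. The Lorentz invariant
Proca theory has $u=1$. The field equations are
$\varepsilon\,{\rm div}\,{\bf E}+m^2\phi/u^2=\varrho$ and
${\rm curl}\,{\bf B}/\mu-\varepsilon\dot{\bf E}+m^2{\bf A}={\bf J}$. They imply
$\dot\phi+u^2{\rm div}\,{\bf A}=0$. With
$\tilde\varepsilon=\varepsilon-m^2/s$, the steps that led to (7) now give

$$F=\frac{v^2-s/k^2}{k^2/\mu-\tilde\varepsilon s}
-\frac{1-s/(u^2k^2)}{\varepsilon k^2-\tilde\varepsilon s/u^2}. \eqno(10)$$

In the partial fraction expansion in $k^2$ the terms
$\pm1/(\tilde\varepsilon k^2)$ cancel, leaving

$$F=\frac{\mu v^2-1/\tilde\varepsilon}{q^2+\kappa_T^2}
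+\frac{1/\tilde\varepsilon-1/\varepsilon}{q^2+\kappa_L^2}, \eqno(11)$$

$$\kappa_T^2=s\left(\frac1{v^2}-\mu\tilde\varepsilon\right),\qquad
\kappa_L^2=s\left(\frac1{v^2}-\frac{\tilde\varepsilon}{\varepsilon u^2}\right).
\eqno(12)$$

Close collisions are excluded, as usual, by a cutoff $q<\Lambda$. Then

$$P(\omega)=\frac{Q^2\omega}{4\pi^2v}\,{\rm Im}\left[
\left(\mu v^2-\frac1{\tilde\varepsilon}\right)
\ln\left(1+\frac{\Lambda^2}{\kappa_T^2}\right)
+\left(\frac1{\tilde\varepsilon}-\frac1\varepsilon\right)
\ln\left(1+\frac{\Lambda^2}{\kappa_L^2}\right)\right], \eqno(13)$$

with the principal branch of the logarithm.

Take first a constant $n^2=\varepsilon\mu$ and $u=1/n$. Then
$\kappa_L=\kappa_T$, and the coefficients in (13) add up to
$\mu v^2-1/\varepsilon$. For $\Lambda\to\infty$ we recover eqs. (79)--(81) of
[2], where the squared mass is our $\mu m^2$. That spectrum thus belongs to a
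mass term built with the light cone of the medium.

For the Proca value $u=1$ the branches separate. At transparent frequencies,
with $\mu>0$ and $\Lambda\to\infty$, eq. (13) gives

$$P_T=\frac{Q^2\mu v\omega}{4\pi}
\left[1-\frac{1}{v^2(n^2-\mu m^2/\omega^2)}\right]
\quad{\rm for}\quad v^2\left(n^2-\frac{\mu m^2}{\omega^2}\right)>1,
\eqno(14)$$

$$P_L=\frac{Q^2}{4\pi v}\,
\frac{m^2\omega}{\varepsilon(\varepsilon\omega^2-m^2)}
\quad{\rm for}\quad -\frac{m^2}{a\omega^2}<\varepsilon<0, \eqno(15)$$

and zero elsewhere. The transverse spectrum has the threshold of [2], but it
rises continuously from zero. The longitudinal band (15) adjoins the zeros of
$\varepsilon$ and exists at every velocity.

\section{The angular distribution}

We return to the general propagator (1) and integrate over frequency at fixed
$\theta$.

A function $G(s)$ is called a Herglotz function if it is analytic and has
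${\rm Im}\,G\ge0$ for ${\rm Im}\,s>0$. Sums of Herglotz functions are Herglotz,
and so is $-1/G$ if $G\not\equiv0$. We use the following representation theorem
[13], a familiar source of sum rules for passive systems [14]. Suppose that $G$
is also real and analytic on a half-line $s<-s_1$ and has a finite limit $c$ as
$s\to-\infty$. Then

$$G(s)=c+\int\frac{d\rho(t)}{t-s},\qquad
d\rho=\frac1\pi\,{\rm Im}\,G(t+i0)\,dt\ge0, \eqno(16)$$

where the boundary value is understood as a measure. In particular, real poles
are simple and correspond to positive point masses. By monotone convergence the
total mass is $\lim_{x\to\infty}x[G(-x)-c]$. If $c=0$ and the total mass is
one, then $\int t\,d\rho=\lim_{x\to\infty}x[1-xG(-x)]$.

Let $z=\zeta+\tau s$, with constants $\zeta\ge0$ and $\tau>0$. We show that

$$G_T(s)=\frac{s}{\Phi(z)-s\chi},\qquad
G_L(s)=-\frac{z}{s\,[\Phi(z)+z\chi]} \eqno(17)$$

are Herglotz functions. By (3), both $\chi$ and $s\chi$ are Herglotz. So is
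every term of the sums

$$sD=\sum_j\frac{e_j^2\,s}{\tau s+\zeta+m_j^2},\qquad
-\frac{zD}{s}=-\sum_j\frac{e_j^2}{\zeta+m_j^2}
\left[\frac{\zeta}{s}+\frac{\tau m_j^2}{\tau s+\zeta+m_j^2}\right]. \eqno(18)$$

A term of the second sum with $\zeta=m_j=0$ is to be read as $-e_j^2/s$. Hence
$-\Phi/s$ and $s\Phi/z$ are Herglotz. The assertion follows from
$G_T=-1/(\chi-\Phi/s)$ and $G_L=-1/(s\chi+s\Phi/z)$.

At fixed angle we have $k^2=s/(v^2\cos^2\theta)$, that is, $\zeta=0$ and

$$z=\tau s,\qquad \tau=\frac{1}{v^2\cos^2\theta}-1,\qquad
\sin^2\theta=\frac{\tau-a}{\tau+1}. \eqno(19)$$

Since $ds\,dq^2=s\,ds\,d\tau$, eqs. (6) and (7) become

$$\frac{dS}{d\tau}=\frac{Q^2}{8\pi}
\left[N_T(\tau)\sin^2\theta+N_L(\tau)\cos^2\theta\right],\qquad \tau>a,
\eqno(20)$$

$$N_T=\int_{t\ge0}d\rho_T(t),\qquad N_L=\int_{t\ge0}t\,d\rho_L(t), \eqno(21)$$

where $\rho_T$ and $\rho_L$ are the measures of $G_T$ and $G_L$. The endpoint
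$t=0$ is immaterial. Indeed, $\rho_T$ can have a point mass there only if
$\Phi(0)=0$ and $\tau\Phi'(0)=\chi(0)$, which happens at one angle at most.

From (2) and (4) we have, as $x\to\infty$,

$$G_T(-x)=\frac1\tau+\frac{\bar m^2+\omega_p^2+o(1)}{\tau^2x},\qquad
G_L(-x)=\frac{1}{x+\omega_p^2-\bar m^2/\tau+o(1)}. \eqno(22)$$

The integrals over the whole real line are therefore
$\int d\rho_T=(\bar m^2+\omega_p^2)/\tau^2$ and
$\int t\,d\rho_L=\omega_p^2-\bar m^2/\tau$.

It remains to remove the negative axis. There both functions are real and
meromorphic, so their measures consist of point masses at the poles. At $s=-x$
we have $s\chi=-p(x)$ and $d(s\chi)/ds=p'(x)$. The masses are thus
$x/(\tau\Phi'-p')$ for $G_T$ and $1/(\Phi'+p')$ for $G_L$. Subtracting their
contributions, we obtain

$$N_T(\tau)=\frac{\omega_p^2+\bar m^2}{\tau^2}
-\sum_{\Phi(-\tau x)=-p(x)}\frac{x}{\tau\Phi'(-\tau x)-p'(x)}, \eqno(23)$$

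$$N_L(\tau)=\omega_p^2-\frac{\bar m^2}{\tau}
+\sum_{\Phi(-\tau y)=\tau p(y)}\frac{y}{\Phi'(-\tau y)+p'(y)}. \eqno(24)$$

The sums run over the positive roots of the equations shown. Eqs. (20), (23)
and (24) give the exact angular distribution for every medium (3). No frequency
integral is left, and the radiating bands need not be located.

For a single field with $m>0$ each equation has at most one root, and

$$N_T=\frac{\omega_p^2+m^2}{\tau^2}-\frac{x}{\tau-p'(x)},\qquad
\tau x=m^2+p(x),$$

$$N_L=\omega_p^2-\frac{m^2}{\tau}+\frac{y}{1+p'(y)},\qquad
y+p(y)=\frac{m^2}{\tau}. \eqno(25)$$

The last term of $N_L$ is absent if $m^2/\tau\le p(0+)$.

As a check, take $\chi=\omega_p^2/(\omega_0^2-s)$. The cone condition
$\chi-m^2/s=\tau$ is a quadratic equation. Its roots $s_+>0$ and $-x$ satisfy
$s_+-x=\omega_0^2-(\omega_p^2+m^2)/\tau$. Eq. (9) requires $N_T=ds_+/d\tau$,
and this agrees with (25). For a collisionless plasma, $p\equiv\omega_p^2$, we
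get $N_T=0$ and $N_L=\max(0,\omega_p^2-m^2/\tau)$. Only longitudinal waves are
emitted in that medium.

\section{The total energy and its bounds}

Fix an angle $0\le\theta_0<\pi/2$. In this section $S_T$ denotes the transverse
energy emitted with $\theta>\theta_0$, so that $\theta_0=0$ gives the total.
Define $h(\tau)=\sin^2\theta$ for the values of $\tau$ that correspond to
$\theta>\theta_0$, and $h(\tau)=0$ for all smaller $\tau$. Then $h$ is
nondecreasing, $0\le h\le1$, and $S_T=(Q^2/8\pi)\int hN_T\,d\tau$.

Let $H={\rm diag}(m_j^2)$, and let $e$ be the unit vector with components
$e_j$. Denote by $M_j^2(\lambda)$ the eigenvalues of $H+\lambda ee^T$, and by
$Z_j(\lambda)$ the squared projections of $e$ on its normalized eigenvectors.
The resolvent identity gives

$$\frac{1}{\Phi(z)+\lambda}=e^T(z+H+\lambda ee^T)^{-1}e
=\sum_j\frac{Z_j(\lambda)}{z+M_j^2(\lambda)}. \eqno(26)$$

Hence $\Phi(-M_j^2)=-\lambda$ and $Z_j=1/\Phi'(-M_j^2)=dM_j^2/d\lambda>0$.
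Moreover $\sum_jZ_j=1$ and $\sum_jZ_jM_j^2=\bar m^2+\lambda$.

The roots in (23) are the solutions of $\tau=\tau_j(x)\equiv M_j^2(p(x))/x$.
The point mass at such a root is

$$\frac{xZ_j}{\tau-Z_jp'(x)}=-\frac{Z_j}{\tau_j'(x)}. \eqno(27)$$

It is positive and finite, so every $\tau_j(x)$ is strictly decreasing. We may
therefore use $x$ as the integration variable in each term of the sum in (23).
For the first term of (23) we use
$M^2\int h(\tau)\tau^{-2}d\tau=\int_0^\infty h(M^2/x)\,dx$ with
$M^2=M_j^2(\omega_p^2)$. The result is

$$S_T=\frac{Q^2}{8\pi}\int_0^\infty dx\,
\left[U(x,\omega_p^2)-U(x,p(x))\right],\qquad
U(x,\lambda)=\sum_jZ_j(\lambda)\,h\!\left(\frac{M_j^2(\lambda)}{x}\right).
\eqno(28)$$

The integrand is bounded by one and vanishes for
$ax>\omega_p^2+\max_jm_j^2$.

Formula (28) shows that $S_T$ depends continuously on the medium. Let
$\nu_n\to\nu$ weakly, with $\omega_p$ fixed. Then $p_n(x)\to p(x)$ for every
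$x>0$. The function $h$ has at most one jump, and each $\tau_j(x)$ meets it at
most once. The integrands therefore converge for all but finitely many $x$, and
$S_T$ converges by dominated convergence.

We next need a fact about matrices. Let $K$ be real and symmetric, $w$ a real
vector and $f$ a nondecreasing function. Then $w^Tf(K+\lambda ww^T)w$ is
nondecreasing in $\lambda$. For smooth $f$ this follows from the
Daleckii--Krein formula [15],

$$\frac{d}{d\lambda}\,w^Tf(K+\lambda ww^T)w
=\sum_{i,j}W_iW_j\,\frac{f(\ell_i)-f(\ell_j)}{\ell_i-\ell_j}\ge0. \eqno(29)$$

Here $\ell_i$ are the eigenvalues of $K+\lambda ww^T$, $W_i$ are the squared
projections of $w$, and the quotient means $f'(\ell_i)$ when $\ell_i=\ell_j$. A
comparison of two values of $\lambda$ involves only finitely many values of
$f$. A general $f$ can thus be replaced by a smooth nondecreasing function with
the same values at those points.

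In particular $U(x,\lambda)$ is nondecreasing in $\lambda$. Eq. (28) now gives
the first comparison theorem. {\it For two media with the same plasma
frequency,}

$$\varepsilon_1(i\xi)\ge\varepsilon_2(i\xi)\ \ {\rm for\ all}\ \xi>0
\qquad\Longrightarrow\qquad S_T^{(1)}\le S_T^{(2)}. \eqno(30)$$

To compare two propagators in the same medium, we first take a finite number of
oscillators, $\chi=\sum_if_i/(t_i-s)$ with $t_i>0$. Put $K={\rm diag}(t_i)$,
$w_i=(f_it_i)^{1/2}$ and $r(s)=w^T(K-s)^{-1}w$, so that $s\chi=r-\omega_p^2$.
For $z>0$ let

$$b(z)=\frac{1}{\Phi(z)+\omega_p^2}=\frac{D(z)}{1+\omega_p^2D(z)},\qquad
K_b=K-b\,ww^T. \eqno(31)$$

The matrix $K_b$ is positive definite, because
$b\,w^TK^{-1}w=b\,\omega_p^2<1$. By the resolvent identity,

$$\frac{1}{\Phi(z)-s\chi}=b+\frac{b^2r}{1-br}
=b+b^2\,w^T(K_b-s)^{-1}w. \eqno(32)$$

For such a medium eqs. (6) and (7) give
$S_T=(Q^2/8\pi)\int dz\,ds\,h(z/s)\,\delta(\Phi-s\chi)$, taken over $z,s>0$.
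We integrate over $s$ at fixed $z$ by means of (32) and find

$$S_T=\frac{Q^2}{8\pi}\int_0^\infty dz\;b^2\;w^Th(zK_b^{-1})\,w. \eqno(33)$$

The function $s\mapsto h(z/s)$ is nonnegative and nonincreasing. By (29) with
$\lambda=-b$, the integrand of (33) is nondecreasing in $b$, and therefore in
$D(z)$. Every $\nu$ is a weak limit of such finite sums with the same
$\omega_p$, and we have shown that $S_T$ is continuous in this limit. This
proves the second comparison theorem. {\it In every medium (3), at every
velocity and for every $\theta_0$,}

$$D_1(z)\le D_2(z)\ \ {\rm for\ all}\ z>0
\qquad\Longrightarrow\qquad S_T^{(1)}\le S_T^{(2)}. \eqno(34)$$

In particular, $S_T$ is a nonincreasing function of each mass $m_j$ at fixed
$e_j$.

The normalization $\sum_je_j^2=1$ is not needed in (34). It was not used in
(33), and for the continuity argument it can be restored by the rescaling
$(D,\chi,Q^2)\to(D/C,C\chi,CQ^2)$, which leaves (6) unchanged. Thus, if the
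long range coupling and $\nu$ are held fixed, so that a dark photon adds a
positive term to $D=1/z$, it can never lower the transverse energy.

We now derive the bounds. Define two frequencies by
$\omega_-^2=\omega_p^2/[\varepsilon(0)-1]$ and
$\omega_+^2=\omega_p^{-2}\int t\,d\nu$. The kernel $x/(t+x)$ in (4) is convex
in $t$ and concave in $1/t$. Jensen's inequality therefore gives

$$\frac{\omega_p^2x}{x+\omega_+^2}\le p(x)\le\frac{\omega_p^2x}{x+\omega_-^2}.$$

Inequalities of this kind are well known for atomic polarizabilities [16]. The
two outer expressions belong to media with a single oscillator, for which (33)
is explicit. Combining them with (30), we get

$$S_{\rm osc}(\omega_-)\le S_T\le S_{\rm osc}(\omega_+), \eqno(35)$$

$$S_{\rm osc}(\omega_0)=\frac{Q^2\omega_p^2\omega_0^2}{8\pi}
\int_0^\infty\frac{dz}{[\Phi(z)+\omega_p^2]^2}\;
h\!\left(\frac{z\,[\Phi(z)+\omega_p^2]}{\omega_0^2\,\Phi(z)}\right).
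\eqno(36)$$

The lower bound is zero if $\varepsilon(0)=\infty$, and the upper bound assumes
$\omega_+<\infty$. Both are attained by a single oscillator. That medium
radiates least among all media with given $\omega_p$ and $\varepsilon(0)$, and
most among all media with given $\omega_p$ and $\omega_+$.

Two simpler bounds follow:

$$S_T\le\frac{Q^2\omega_p^2}{8\pi}
\left[\frac{1}{v^2}\ln\frac{1}{1-v^2}-1\right],\qquad
S_T\le\frac{Q^2}{8\pi}\,\frac{\omega_p^2\,\omega_+^2}{\omega_p^2+\min_jm_j^2}.
\eqno(37)$$

For the first we use $U(x,p)\ge U(x,0)$ in (28), which bounds the integral by
$\omega_p^2\int h\,\tau^{-2}d\tau$, and evaluate this for $\theta_0=0$. The
value is the one Fermi [3] found for massless photons and one oscillator with
$v^2\varepsilon(0)<1$. For the second we use $h\le1$ and
$\Phi\ge z+\min_jm_j^2$ in (36). It holds uniformly in the velocity.

For a single field the dependence on the mass can be made more explicit. With
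$\theta_0=0$, differentiation of (28) gives

$$\frac{\partial S_T}{\partial m^2}=\frac{Q^2}{8\pi v^2}
\left[\ln\frac1{1-v^2}-v^2-\int_0^{x_1}\frac{x\,dx}{[x+p(x)+m^2]^2}\right],
\qquad ax_1=m^2+p(x_1). \eqno(38)$$

Suppose that $1/v^2<\varepsilon(0)<\infty$. Then $x_1$ has a positive limit as
$m\to0$, while $x+p(x)=\varepsilon(0)x\,[1+o(1)]$ at small $x$. The integral in
(38) grows as $\varepsilon(0)^{-2}\ln(1/m^2)$, and so

$$S_T(m)-S_T(0)=-\frac{Q^2m^2}{8\pi v^2\varepsilon(0)^2}\,
\ln\frac{\omega_p^2}{m^2}\;[1+o(1)],\qquad m\to0. \eqno(39)$$

The total energy therefore has no expansion in powers of $m^2$. The sharp
cutoff of [2] would give the deficit $Q^2m^2/(8\pi n^2)$, without the
logarithm.

The longitudinal loss of a single field is nonincreasing in $m$ at each
separate angle. This is evident from (25) when the root $y$ is absent.
Otherwise $y$ increases with $m$, and $N_L=\omega_p^2-p-yp'/(1+p')$. Eq. (4)
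implies $-yp''\le2p'$, whence

$$\frac{dN_L}{dy}=-p'-\frac{p'}{1+p'}-\frac{yp''}{(1+p')^2}
\le-p'\left[1+\frac{1}{1+p'}-\frac{2}{(1+p')^2}\right]\le0. \eqno(40)$$

\section{The energy loss of two charges}

Let the charges $Q_1$ and $Q_2$ move with a common velocity. Their separation
is $d_\parallel$ along ${\bf v}$ and $d$ across it. After averaging over the
azimuth of ${\bf k}$, the factor $Q^2$ in (6) is replaced under the integral by
$Q_1^2+Q_2^2+2Q_1Q_2\cos(\omega d_\parallel/v)J_0(qd)$. For equal charges with
$d=0$, the spectra of section III are thus multiplied by
$4\cos^2(\omega d_\parallel/2v)$, the factor found in [2].

We consider instead $d_\parallel=0$ and $d>0$. The complete loss, transverse
and longitudinal, is

$$S=\frac{1}{8\pi v^2}\int_0^{\Lambda^2}dq^2
\left[Q_1^2+Q_2^2+2Q_1Q_2J_0(qd)\right]R(q),\qquad
R(q)=\frac1\pi\int_0^\infty ds\;{\rm Im}\,F. \eqno(41)$$

Fix $q>0$, and take the functions (17) with $\zeta=q^2$ and $\tau=a$. Eqs. (7)
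and (8) give

$$F=\frac{v^2q^2\,G_T/s+s\,G_L}{k^2}
=\frac{v^2\,(z\chi-a\Phi)}{(\Phi-s\chi)(\Phi+z\chi)}. \eqno(42)$$

On the interval $-q^2/a<s<0$ we have $z>0$, so $G_T$ and $G_L$ are regular
there, and $G_T(0-)=0$. This interval contains the zero $s_0=-v^2q^2$ of $k^2$.

If $G$ has the form (16), then $[G(s)-G(s')]/(s-s')$ has the same form with
$c=0$ and the measure $d\rho/(t-s')$. We apply this to $G_T$ at $s'=0-$, and
then to both terms of (42) at $s'=s_0$. The poles at $s_0$ cancel, as the
second form of (42) shows. Hence $F=\int d\rho_F(t)/(t-s)$, with the finite
measure

$$d\rho_F=\frac{v^2q^2\,d\rho_T/t+t\,d\rho_L}{q^2+t/v^2}.$$

This measure is positive, since $t$ and $q^2+t/v^2$ have the same sign on its
support. Its total mass is $\lim_{x\to\infty}xF(-x)=v^2$. Consequently, at
every velocity,

$$R(q)=v^2+\sum_{s<0}{\rm Res}\,F,\qquad 0\le R(q)\le v^2. \eqno(43)$$

To take the limit $v\to1$, put $s=\sigma/a$, so that $z=q^2+\sigma$. The poles
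in (43) lie in the segment $-\omega_p^2-\max_jm_j^2\le z\le0$. Indeed, the
transverse poles are at $z=-M_j^2(p)$, while $\Phi+z\chi$ is positive for $z>0$
and negative for $z<-\max_jm_j^2$. We surround this segment by a fixed contour
in the half-plane ${\rm Re}\,\sigma<0$. On the contour $s\chi\to-\omega_p^2$
and $\chi\to0$ uniformly as $a\to0$. Therefore

$$F\,ds\;\longrightarrow\;
-\frac{\Phi(z)+\omega_p^2\,z/\sigma}{\Phi(z)\,[\Phi(z)+\omega_p^2]}\,d\sigma.
\eqno(44)$$

The limit is a rational function that behaves as $-1/\sigma$ at infinity, so
its residues add up to $-1$. Its only pole outside the contour is $\sigma=0$.
Subtracting the residue there and using (43) and (26), we find

$$\lim_{v\to1}R(q)=\frac{\omega_p^2\,q^2}{\Phi(q^2)\,[\Phi(q^2)+\omega_p^2]}
=\sum_j\left[\frac{Z_jM_j^2}{q^2+M_j^2}-\frac{e_j^2m_j^2}{q^2+m_j^2}\right],
\eqno(45)$$

where $M_j$ and $Z_j$ are taken at $\lambda=\omega_p^2$. A sum rule of a
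similar type is known for the hot gauge plasma [17].

The bound in (43) allows us to pass to the limit under the integral (41). The
ultrarelativistic loss of one or two charges thus depends on the medium only
through $\omega_p$. In the interference term we may then let
$\Lambda\to\infty$. With
$\int_0^\infty dq^2J_0(qd)/(q^2+M^2)=2K_0(Md)$ this term becomes

$$S_{\rm int}=\frac{Q_1Q_2}{2\pi}\sum_j
\left[Z_jM_j^2K_0(M_jd)-e_j^2m_j^2K_0(m_jd)\right], \eqno(46)$$

where the second term is zero for $m_j=0$. For the Proca field,

$$S_{\rm int}=\frac{Q_1Q_2}{2\pi}
\left[(\omega_p^2+m^2)\,K_0\!\left(d\sqrt{\omega_p^2+m^2}\right)
-m^2K_0(md)\right]. \eqno(47)$$

At $m=0$ this is the interference term of the Chudakov effect [18]. It has the
sign of $Q_1Q_2$ and is screened at the distance $1/\omega_p$. For $m>0$ the
bracket in (47) is still positive at small $d$, where it behaves as
$\omega_p^2\ln(1/d)$. At large $d$ the second term dominates. The interference
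then has the opposite sign and the range $1/m$, and its leading term does not
depend on the medium.

\section{Discussion}

The spectrum of [2] is the special case of (13) with constant index of
refraction and $u=1/n$. For a Lorentz invariant mass the transverse and
longitudinal branches separate, and causality fixes the frequency integral of
each at every angle. The transverse energy is finite and is ordered by the
propagator at spacelike momenta. It can be bracketed from $\omega_p$,
$\varepsilon(0)$ and $\omega_+$ alone.

The results also distinguish a true photon mass from the effective mass that
transverse waves acquire in a cold plasma or a London condensate. The
transverse radiation of a single field cannot tell them apart, since it depends
only on $\tilde\varepsilon$. The two-charge loss can. A plasma term only
increases $\omega_p$ in the massless formula, whereas a Proca mass also
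produces the negative term in (47).

The calculation assumes linear response and uniform motion, and the response
$\nu$ is held fixed when propagators are compared. Recoil and spatial
dispersion are neglected. The formulas therefore apply to wave numbers below
the inverse atomic size, which excludes angles very close to $\pi/2$ in (20).
The integrated results have been proved only for nonmagnetic media. Given the
existing limits on the mass of the ordinary photon, its effect on (28) and (47)
is negligible in the laboratory, and we claim no new limit. A dark photon may
have a mass comparable with $\omega_p$. No expansion in the mass is then
possible, while (23), (24), (28) and (46) apply as they stand.

\end{document}
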